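\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\title[The multi-parameter Pichorides theorem]{An elementary proof of the multi-parameter Pichorides theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakas, Rodr\'iguez-L\'opez, and Sola proved that a tensor product of $d$ Marcinkiewicz multiplier operators has norm $O((p-1)^{-d})$ on the analytic Hardy space $H^p_A(\T^d)$ as $p\to 1^+$. We give a short proof based on Green's formula, Fej\'er--Riesz factorisation, the $L^2$ maximal theorem, and the M.~Riesz theorem. It requires no endpoint multiplier theorem, transference, or interpolation of Hardy spaces.
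\end{abstract}

\maketitle

\section{Introduction}

Split $\Z$ into the blocks $I_0=\{0\}$, $I_k=\{2^{k-1},\dots,2^k-1\}$ and $I_{-k}=-I_k$, $k\in\N$. For a trigonometric polynomial $f$ on $\T$, put
$$ \Delta_k(f)(x)=\sum_{n\in I_k}\widehat f(n)e^{i2\pi nx} \quad\text{and}\quad S_{\T}(f)=\Big(\sum_{k\in\Z}|\Delta_k(f)|^2\Big)^{1/2}. $$
The square function $S_\T$ is bounded on $L^p(\T)$ for $1<p<\infty$ by the theorem of Littlewood and Paley, and J.~Bourgain \cite{Bourgain89} found that its norm has order $(p-1)^{-3/2}$ as $p\to1^+$. The growth is slower on the analytic Hardy spaces, where S.~Pichorides \cite{Pichorides} obtained
\begin{equation}\label{Pich}
\|S_\T\|_{H^p_A(\T)\to L^p(\T)}\sim (p-1)^{-1}\quad\text{as}\quad p\to1^+.
\end{equation}

On $\T^d$ one considers the $d$-parameter square function
$$ S_{\T^d}(f)=\Big(\sum_{k_1,\dots,k_d\in\Z}|\Delta_{k_1}\otimes\cdots\otimes\Delta_{k_d}(f)|^2\Big)^{1/2}. $$
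O.~Bakas, S.~Rodr\'iguez-L\'opez, and A.~Sola \cite{BRS} extended \eqref{Pich} to $S_{\T^d}$ by means of a multiplier theorem. The operator $T_m$ with symbol $m\in\ell^\infty(\Z)$ is called a Marcinkiewicz multiplier operator on $\T$ when
\begin{equation}\label{Marc}
B_m=\sup_{k\in\N}\Big[\sum_{n=2^k-1}^{2^{k+1}}|m(n+1)-m(n)|+\sum_{n=-2^{k+1}}^{-2^k+1}|m(n+1)-m(n)|\Big]
\end{equation}
is finite, and we then write $C_m=\|m\|_{\ell^\infty(\Z)}+B_m$. The purpose of this note is to give a simple proof of their main result, \cite[Theorem 1]{BRS}, in the following form.

\begin{thm}\label{Main}
There is an absolute constant $A$ such that, for all $d\in\N$ and $1<p\le2$, all Marcinkiewicz multiplier operators $T_{m_1},\dots,T_{m_d}$ on $\T$, and all $f\in H^p_A(\T^d)$,
$$ \|(T_{m_1}\otimes\cdots\otimes T_{m_d})(f)\|_{L^p(\T^d)}\le \frac{A^d\,C_{m_1}\cdots C_{m_d}}{(p-1)^d}\,\|f\|_{L^p(\T^d)}. $$
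\end{thm}

The proof in \cite{BRS} takes the $H^1\to L^{1,\infty}$ theorem of T.~Tao and J.~Wright \cite{TW}, transfers it from the line to the circle, and interpolates using a decomposition of S.~Kislyakov and Q.~Xu \cite{KX}. For the square function, Bakas \cite{Bakas} later showed that the Tao--Wright theorem can be replaced by a multiplier theorem on $H^1(\T)$ proved with atoms, followed by a vector-valued weak-type inequality. That argument retains the interpolation step.

We return instead to the plan of the classical proof of Marcinkiewicz's theorem, see \cite{Marcinkiewicz} and \cite[Chapter XV]{Zygmund}: pass from $f$ to a square function, apply the M.~Riesz theorem, and pass back. As in \cite{Pichorides} and \cite{Bakas}, analyticity makes the first step uniform in $p$. The difficulty lies in the last step, which is classically done by duality, with a constant that blows up as $p\to1^+$. Converse inequalities that remain valid at $p=1$ are known, for instance those of A.~P.~Calder\'on \cite{Calderon} and Bourgain \cite{Bourgain85}, and Bakas and I.~Parissis \cite{BP} have recently used the latter to find the growth of the $L^p$ norms of multi-parameter multipliers. We do not appeal to these theorems. Our main observation is that the required converse follows from a single application of Green's formula to $(|F|^2+|H|^2)^{p/2}$, where $F$ is the function to be estimated and $H$ is an outer function whose modulus is essentially its square function.

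As in \cite{BRS}, randomising the signs gives the $d$-parameter form of \eqref{Pich}.

\begin{corollary}\label{Cor}
For every $d\in\N$,
$$ \|S_{\T^d}\|_{H^p_A(\T^d)\to L^p(\T^d)}\sim_d (p-1)^{-d}\quad\text{as}\quad p\to1^+. $$
\end{corollary}

The note is organised as follows. Section \ref{Prelim} fixes notation and states the four classical facts on which the proof rests. Section \ref{Proof} contains the proofs of Theorem \ref{Main} and Corollary \ref{Cor}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Through $\zeta=e^{i2\pi x}$, we regard $\T$ as the boundary of the unit disc $\D$, with normalised measure $d\sigma$ and norms $\|\cdot\|_p$. For a sequence $(v_k)$ of functions on $\T$, we set
$$ \|(v_k)\|_{L^p(\ell^2)}=\Big\|\Big(\sum_k|v_k|^2\Big)^{1/2}\Big\|_p. $$
The Laplacian is denoted by $\nabla^2$. The relation $X\lesssim Y$ means that $X\le CY$ for an absolute constant $C$, which in particular does not depend on $p$. We write $X\sim Y$ when $X\lesssim Y\lesssim X$, and a subscript $d$ allows the constants to depend on $d$.

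\subsection{Hardy spaces and classical inequalities}
For $1\le p<\infty$, the space $H^p_A(\T^d)$ consists of the $f\in L^p(\T^d)$ with $\widehat f$ supported in $\N_0^d$. Taking Fej\'er means shows that analytic trigonometric polynomials are dense in it. When $d=1$ we identify these with polynomials in $z\in\C$, and a prime denotes $d/dz$.

Let $\mathcal A$ be the class of functions holomorphic in a neighbourhood of $\overline\D$. We call $f\in\mathcal A$ \emph{zero-free} if it has no zeros in $\overline\D$. In that case every real power of $f$ has a branch in $\mathcal A$. We shall use the following facts.

\smallskip
(a) \emph{Green's formula.} If $u$ is smooth near $\overline\D$, then
$$ \int_\T u\,d\sigma=u(0)+\int_\D\nabla^2u\,d\mu, \quad\text{where}\quad d\mu(r\zeta)=r\log\frac1r\,dr\,d\sigma(\zeta). $$

(b) \emph{Fej\'er--Riesz factorisation} \cite[Section 1.2]{Szego}. A strictly positive trigonometric polynomial equals $|H|^2$ on $\T$ for some zero-free polynomial $H$.

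\smallskip
(c) \emph{The Hardy--Littlewood maximal theorem in $L^2$} \cite[Chapter 1]{Duren}. If $g\in\mathcal A$ and $g^*(\zeta)=\sup_{0\le r<1}|g(r\zeta)|$, then $\|g^*\|_2\lesssim\|g\|_2$.

\smallskip
(d) \emph{The M.~Riesz theorem} \cite[Chapter VII]{Zygmund}. The projection $P$ onto non-negative frequencies satisfies $\|Pu\|_p\lesssim(p-1)^{-1}\|u\|_p$ for $1<p\le2$.

\smallskip
By an observation of Marcinkiewicz and Zygmund \cite{MZ}, (d) implies
\begin{equation}\label{Riesz}
\|(Pu_j)\|_{L^p(\ell^2)}\lesssim(p-1)^{-1}\|(u_j)\|_{L^p(\ell^2)}
\end{equation}
for every finite family $u_1,\dots,u_n$, with the same constant. Indeed, apply (d) to $\sum_j\omega_ju_j$, take $p$-th powers, and average over $\omega$ in the unit sphere of $\C^n$. By unitary invariance, the mean of $|\sum_j\omega_ja_j|^p$ is a fixed multiple of $(\sum_j|a_j|^2)^{p/2}$.

\section{Proof of Theorem \ref{Main}}\label{Proof}

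We prove one lemma for each of the three steps described in the introduction. Put $r_k=1-2^{-k}$ and, for $f\in\mathcal A$,
$$ G(f)(\zeta)=\Big(\sum_{k\in\N}4^{-k}|f'(r_k\zeta)|^2\Big)^{1/2},\qquad\zeta\in\T. $$
This is a discrete Littlewood--Paley $g$-function. The first lemma is proved by the classical reduction to $p=2$; compare \cite[Chapter XIV]{Zygmund}.

\begin{lemma}\label{Upper}
If $1\le p\le2$ and $f$ is a polynomial, then $\|G(f)\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Since $4^{-k}=\frac83\int_{r_k}^{r_{k+1}}(1-r)\,dr$, Parseval's identity gives, for every $g\in\mathcal A$,
$$ \|G(g)\|_2^2\le\frac83\sum_{n\in\N}n^2|\widehat g(n)|^2\int_0^1(1-r)r^{2n-2}\,dr\le\frac43\|g\|_2^2. $$
If $f$ is zero-free, let $g=f^{p/2}$. Then $|f'|=\frac2p|g|^{2/p-1}|g'|$, so that $G(f)\le2(g^*)^{2/p-1}G(g)$. By H\"older's inequality and (c),
$$ \|G(f)\|_p^p\le 2^p\|g^*\|_2^{2-p}\|G(g)\|_2^p\lesssim\|g\|_2^2=\|f\|_p^p. $$
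For general $f$, let $\varepsilon>0$ and use (b) to find a zero-free polynomial $H$ with $|H|^2=|f|^2+\varepsilon$ on $\T$. The maximum principle gives $|f/H|<1$ on $\overline\D$, so $f+H$ is zero-free too. Hence $\|G(f)\|_p\le\|G(f+H)\|_p+\|G(H)\|_p\lesssim\|H\|_p$, and we let $\varepsilon\to0$.
\end{proof}

The second lemma is the usual summation by parts.

\begin{lemma}\label{Variation}
Let $1<p\le2$, and let $\lambda_1,\dots,\lambda_N$ be finitely supported functions on $\Z$ with $\sum_j|\lambda_k(j)-\lambda_k(j-1)|\le V$ for each $k$. Then, for all trigonometric polynomials $v_1,\dots,v_N$,
$$ \|(T_{\lambda_k}v_k)\|_{L^p(\ell^2)}\lesssim\frac{V}{p-1}\|(v_k)\|_{L^p(\ell^2)}. $$
\end{lemma}

\begin{proof}
With $c_{k,j}=\lambda_k(j)-\lambda_k(j-1)$, we have $T_{\lambda_k}v_k=\sum_jc_{k,j}\zeta^jP(\zeta^{-j}v_k)$. Set $u_{k,j}=|c_{k,j}|^{1/2}\zeta^{-j}v_k$. The Cauchy--Schwarz inequality and the bound $\sum_j|c_{k,j}|\le V$ give
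$$ |T_{\lambda_k}v_k|^2\le V\sum_j|Pu_{k,j}|^2\quad\text{and}\quad\sum_j|u_{k,j}|^2\le V|v_k|^2. $$
Sum over $k$ and apply \eqref{Riesz} to the finite family of non-zero $u_{k,j}$.
\end{proof}

The third lemma is the converse inequality, with a constant independent of $p$.

\begin{lemma}\label{Converse}
Let $1\le p\le2$, and let $F=F_1+\dots+F_N$, where $F_k$ is a polynomial divisible by $z^{2^{k-1}}$. Then
$$ \|F\|_p\lesssim\|(2^{-k}F_k')\|_{L^p(\ell^2)}. $$
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, use (b) to choose a zero-free polynomial $H$ such that
$$ |H|^2=\varepsilon+\sum_k4^{-k}|F_k'|^2\quad\text{on }\T, $$
and put $h=H^{p/2-1}\in\mathcal A$. It suffices to show that $\|F\|_p\lesssim\|H\|_p$.

Let $q=|F|^2+|H|^2$. As $t\mapsto t^{p/2}$ is concave and $q\ge|H|^2>0$, we have on $\overline\D$
$$ \nabla^2(q^{p/2})\le\frac p2\,q^{p/2-1}\nabla^2q\le2p\,|H|^{p-2}\big(|F'|^2+|H'|^2\big). $$
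Also $\nabla^2|H|^p=p^2|H|^{p-2}|H'|^2$. Thus $u=q^{p/2}-\frac2p|H|^p$ satisfies $\nabla^2u\le2p|hF'|^2$. Moreover $u(0)\le0$, because $F(0)=0$ and $p\le2$. Since $q^{p/2}\ge|F|^p$, Green's formula yields
\begin{equation}\label{Green}
\|F\|_p^p\le\frac2p\|H\|_p^p+2p\int_\D|hF'|^2\,d\mu.
\end{equation}

To estimate the integral, let $a_k=2^{-k}\|hF_k'\|_2$. The choice of $H$ ensures that
$$ \sum_ka_k^2=\int_\T|H|^{p-2}\sum_k4^{-k}|F_k'|^2\,d\sigma\le\|H\|_p^p. $$
The holomorphic function $hF_k'$ vanishes at the origin to order at least $2^{k-1}-1$. By Parseval's identity, its $L^2(d\sigma)$ norm on the circle of radius $r<1$ is therefore at most $2^ka_kr^{2^{k-1}-1}$. Using the triangle inequality on each circle and the formula $\int_0^1r^{b-1}\log\frac1r\,dr=b^{-2}$, we get
\begin{align*}
\int_\D|hF'|^2\,d\mu&\le\int_0^1\Big(\sum_k2^ka_kr^{2^{k-1}-1}\Big)^2r\log\frac1r\,dr
=\sum_{j,k}\frac{2^{j+k}a_ja_k}{(2^{j-1}+2^{k-1})^2}\\
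&\le4\sum_{j,k}2^{-|j-k|}a_ja_k\le12\sum_ka_k^2\le12\|H\|_p^p.
\end{align*}
Together with \eqref{Green}, this gives $\|F\|_p^p\le50\|H\|_p^p$.
\end{proof}

We now prove Theorem \ref{Main} for $d=1$. Let $f$ be a polynomial of degree less than $2^N$, and write
$$ T_m(f)=m(0)\widehat f(0)+\sum_{k=1}^NF_k,\qquad F_k(z)=\sum_{n\in I_k}m(n)\widehat f(n)z^n. $$
Put $v_k(z)=2^{-k}f'(r_kz)$. Comparing coefficients shows that $2^{-k}F_k'=T_{\lambda_k}v_k$, where
$$ \lambda_k(n-1)=\begin{cases}m(n)\,r_k^{1-n}&\text{if }n\in I_k,\\ 0&\text{otherwise.}\end{cases} $$
On $I_k$, the positive factor $r_k^{1-n}$ is increasing and bounded by $(1+\frac1{2^k-1})^{2^k-1}\le e$, while the variation of $m$ is at most $B_m$ by \eqref{Marc}. Counting the two jumps at the ends of $I_k$, we see that the total variation of $\lambda_k$ is at most $eB_m+3e\|m\|_{\ell^\infty(\Z)}\le3eC_m$. Lemmas \ref{Converse}, \ref{Variation}, and \ref{Upper}, in this order, now give
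$$ \Big\|\sum_{k=1}^NF_k\Big\|_p\lesssim\|(T_{\lambda_k}v_k)\|_{L^p(\ell^2)}\lesssim\frac{C_m}{p-1}\|G(f)\|_p\lesssim\frac{C_m}{p-1}\|f\|_p. $$
As $|m(0)\widehat f(0)|\le C_m\|f\|_p$ and $p-1\le1$, there is an absolute constant $A$ such that
\begin{equation}\label{One}
\|T_m(f)\|_p\le\frac{A\,C_m}{p-1}\|f\|_p.
\end{equation}

For general $d$, the operator $T_{m_1}\otimes\cdots\otimes T_{m_d}$ is a composition of $d$ operators, each of which acts in one variable and preserves the class of analytic trigonometric polynomials on $\T^d$. Apply \eqref{One} in the $j$-th variable with the others fixed, raise to the power $p$, and integrate in the remaining variables. This bounds the $j$-th operator on that class by $A\,C_{m_j}/(p-1)$. Multiplying the $d$ bounds proves the theorem for analytic trigonometric polynomials. By density the operator extends to $H^p_A(\T^d)$ with the same norm, and the extension has the same symbol because Fourier coefficients are continuous on $L^p(\T^d)$. This proves Theorem \ref{Main}. \qed

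\begin{rmk}
Inequalities like that of Lemma \ref{Converse} belong to the known square function theory of $H^p$; what is offered here is the short proof. Its ingredients have precedents. Comparing the Laplacians of two $p$-th powers is P.~Stein's method for the M.~Riesz theorem \cite{PStein}. Division by a power of the square function is a familiar device in martingale theory, see \cite{GS}. Describing $H^p$ through a factorisation of the derivative, as \eqref{Green} implicitly does, is in the spirit of W.~Cohn's theorem \cite{Cohn}.
\end{rmk}

\subsection{Proof of Corollary \ref{Cor}}
We follow \cite{BRS}. For every choice of signs, $\sum_k\pm\Delta_k$ is a Marcinkiewicz multiplier operator with $C_m\lesssim1$. Let $T_\omega$ be a tensor product of $d$ such operators, with all signs chosen independently and uniformly at random. For an analytic trigonometric polynomial $f$, the $d$-fold Khintchine inequality \cite[Appendix D]{Stein} gives the pointwise bound $S_{\T^d}(f)\lesssim_d\mathbb E|T_\omega(f)|$. Hence, by Minkowski's inequality and Theorem \ref{Main},
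$$ \|S_{\T^d}(f)\|_{L^p(\T^d)}\lesssim_d\mathbb E\|T_\omega(f)\|_{L^p(\T^d)}\lesssim_d(p-1)^{-d}\|f\|_{L^p(\T^d)}. $$
Density and Fatou's lemma extend this to $H^p_A(\T^d)$. The lower bound follows from that in \eqref{Pich}, since $S_{\T^d}(f\otimes\cdots\otimes f)=S_\T(f)\otimes\cdots\otimes S_\T(f)$. \qed

\end{document}
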